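\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathfrak S}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short construction of the quantum exponential manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jen\v cov\'a proved that the faithful normal states of a von Neumann algebra form a Banach manifold, modelled on quantum Orlicz spaces and carrying dual exponential and mixture connections. We give a short proof, with the same spaces and charts. It uses four basic properties of relative entropy and Sakai's Radon--Nikodym theorem. It needs no prior perturbation theory, even for bounded perturbations, no weak compactness and no Orlicz duality.
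\end{abstract}

\maketitle

\section{The theorem}

Let $\M$ be a von Neumann algebra and $\M_s$ its self-adjoint part. Let $\St$ be the set of normal states, with the norm topology, and let $\F$ be the set of faithful normal states. Write $S(\omega,\vp)$ for Araki's relative entropy, which for density matrices is $\operatorname{Tr}\omega(\log\omega-\log\vp)$. For $\vp\in\F$ put
\[
S_\vp=S(\,\cdot\,,\vp),\qquad D_\vp=\{\omega\in\St: S_\vp(\omega)<\infty\},
\]
and for $h\in\M_s$ put
\begin{equation}\label{eq:c}
c_\vp(h)=\sup_{\omega\in D_\vp}\{\omega(h)-S_\vp(\omega)\}.
\end{equation}
The Young functions of \cite{J06} are the even convex functions
\[
\Phi_\vp(h)=\frac{e^{c_\vp(h)}+e^{c_\vp(-h)}}2-1,
\qquad
\Phi_{\vp,0}(h)=\frac{c_\vp(h)+c_\vp(-h)}2,
\]
defined on $\M_s$ and on $\M_s\cap\ker\vp$ respectively. (There, $e^{c_\vp(h)}$ is also written $\vp^h(1)$.) Let $\|\cdot\|_\vp$ and $\|\cdot\|_{\vp,0}$ be the Minkowski functionals of $\{\Phi_\vp\le1\}$ and $\{\Phi_{\vp,0}\le1\}$. Let $B_\vp$ and $B_{\vp,0}$ be the corresponding completions.

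\begin{theorem}[Jen\v cov\'a \cite{J06}]
Let $\vp\in\F$.
\begin{enumerate}
\item[(a)] Both Minkowski functionals are norms, and they are equivalent on $\M_s\cap\ker\vp$. Every $\omega\in D_\vp$ extends continuously to $B_\vp$, and $B_{\vp,0}=\{h\in B_\vp:\vp(h)=0\}$.

\item[(b)] For every $h\in B_\vp$ the supremum \eqref{eq:c} is attained at a unique state $\psi=[\vp^h]$. This state is faithful, $D_\psi=D_\vp$, and $B_\psi=B_\vp$ with equivalent norms. Moreover,
\begin{equation}\label{eq:identity}
S(\omega,\psi)=S(\omega,\vp)-\omega(h)+c_\vp(h)\qquad(\omega\in D_\vp).
\end{equation}
For $k\in B_\vp$ we have $[\psi^k]=[\vp^{h+k}]$ and $c_\psi(k)=c_\vp(h+k)-c_\vp(h)$.

\item[(c)] The map $h\mapsto[\vp^h]$ is injective on $B_{\vp,0}$. Let $\F_\vp$ be its image and $e_\vp:\F_\vp\to B_{\vp,0}$ its inverse. Let $V_\vp$ be the open unit ball of $B_{\vp,0}$ and $U_\vp=e_\vp^{-1}(V_\vp)$. Then
\[
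\{(U_\vp,e_\vp|_{U_\vp}):\vp\in\F\}
\]
is a $C^\infty$-atlas on $\F$, with affine transition maps. The sets $\F_\vp$ are the connected components of this manifold, and $e_\vp$ is a global chart on $\F_\vp$.

\item[(d)] Each component has a globally flat connection, the exponential connection, with parallel transport
\[
B_{\vp,0}\to B_{\rho,0},\qquad h\mapsto h-\rho(h)1\qquad(\rho\in\F_\vp).
\]
All cotangent spaces of $\F_\vp$ are identified with $\{v\in B_\vp^*:v(1)=0\}$. The dual connection, the mixture connection, has parallel transport $v\mapsto v$.
\end{enumerate}
\end{theorem}

Parts (c) and (d) are the main result of \cite{J06}. Parts (a) and (b) are the results on which it rests, and the difficulty lies in (b). We prove all four parts.

\subsection*{Previous proofs}
The commutative construction is due to Pistone and Sempi \cite{PS}, and quantum Young functions were introduced in this context by Streater \cite{Str}. Jen\v cov\'a proved the theorem in \cite{J06} and returned to it in \cite{J10}. The simplest treatment I know is her streamlined account \cite{J23}, written for unnormalized functionals. Both \cite{J06} and \cite{J23} first develop a duality theory for Young functions, and then prove (b) in four stages.
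\begin{enumerate}
\item They quote \eqref{eq:identity} for bounded $h$ from Araki's modular perturbation theory \cite{A73,A77}.
\item They construct $[\vp^h]$ as a limit of bounded perturbations, using entropy bounds and weak compactness. Lower semicontinuity gives one inequality in \eqref{eq:identity}.
\item They prove the chain rule for unbounded $h$ and bounded $k$. Here \cite{J06} appeals to the proof of \cite[Theorem 12.10]{OP}, and \cite{J23} to Donald's theorem \cite{D91} that perturbed states depend continuously on the reference state.
\item They compare the norms in one direction and perturb back by $-h$ to obtain the remaining assertions.
\end{enumerate}

\subsection*{What is new}
The contribution is the proof. We obtain \eqref{eq:identity} directly, for bounded and unbounded $h$ at once, and use none of the perturbation theorems just listed. The new step is an explicit channel which fixes a faithful state $\psi$ and moves a given state slightly, to a state dominated by a multiple of $\psi$ (Lemma~\ref{lem:cut}). This reduces \eqref{eq:identity} to dominated states, where it follows from a convex decomposition of $\psi$. We also replace the Orlicz norm by an equivalent weighted supremum norm. The equality $B_\psi=B_\vp$, the chain rule and the transition maps can then be read off from \eqref{eq:identity}.

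Several ideas are borrowed. The first three steps of Proposition~\ref{prop:main} follow Csisz\'ar's projection argument \cite{Cs} and Donald's variational approach to perturbation \cite{D90}. Viewing elements of $B_\vp$ as affine functions on states goes back to \cite{J10}. Approximation in relative entropy by dominated states was obtained by modular methods in \cite{FHSW}. Conjugating by a contraction to achieve domination is familiar from the smoothing lemma of Datta and Renner \cite{DR}.

\section{The facts we use}

The following properties of relative entropy are standard; see \cite[Chapter 5]{OP}. All states are normal, and none is assumed faithful.

\begin{enumerate}
\item[(S1)] \emph{Bounds.} $S(\omega,\rho)\ge\frac12\|\omega-\rho\|^2$ (Pinsker's inequality). If $\omega\le C\rho$, then $S(\omega,\rho)\le\log C$. If $S(\omega,\rho)<\infty$, then $\operatorname{supp}\omega\le\operatorname{supp}\rho$.

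\item[(S2)] \emph{Semicontinuity.} $S$ is norm lower semicontinuous in each variable.

\item[(S3)] \emph{Monotonicity.} $S(\omega\circ T,\rho\circ T)\le S(\omega,\rho)$ for every normal unital completely positive map $T:\M\to\M$.

\item[(S4)] \emph{Donald's identity.} If $0<\lambda<1$ and $\mu=\lambda\omega+(1-\lambda)\rho$, then, in $[0,\infty]$,
\[
\lambda S(\omega,\vp)+(1-\lambda)S(\rho,\vp)
=S(\mu,\vp)+\lambda S(\omega,\mu)+(1-\lambda)S(\rho,\mu).
\]
\end{enumerate}
The last two terms in (S4) are finite by (S1). Hence $\mu\in D_\vp$ if and only if both $\omega,\rho\in D_\vp$. In particular, $D_\vp$ is convex.

We also use \emph{Sakai's Radon--Nikodym theorem} \cite[Theorem 1.24.3]{Sa}: if $\psi\le\sigma$ are positive normal functionals on $\M$, then there is $t\in\M$ with $0\le t\le1$ and $\psi(x)=\sigma(txt)$ for all $x\in\M$.

\section{The entropy identity}

Say that $\omega$ is \emph{dominated} by $\psi$ if $\omega\le C\psi$ for some $C<\infty$.

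\begin{lemma}\label{lem:cut}
Let $\psi\in\F$ and $\omega\in\St$. There are states $\omega_n\in\St$, each dominated by $\psi$, such that $\omega_n\to\omega$ in norm and $S(\omega_n,\psi)\le S(\omega,\psi)$.
\end{lemma}

\begin{proof}
Sakai's theorem, applied to $\psi\le\psi+\omega/n$, gives $0\le t_n\le1$ with
\begin{equation}\label{eq:sakai}
\psi(x)=\psi(t_nxt_n)+\tfrac1n\,\omega(t_nxt_n),
\qquad\text{so that}\qquad
\psi(1-t_n^2)=\tfrac1n\,\omega(t_n^2).
\end{equation}
Thus $\psi((1-t_n)^2)\le\psi(1-t_n^2)\le1/n$. Since $\psi$ is faithful and the sequence is bounded, $t_n\to1$ $\sigma$-strongly. Therefore the states
\[
\omega_n(x)=\omega(t_nxt_n)/\omega(t_n^2)
\]
are defined for large $n$ and converge to $\omega$ in norm. By \eqref{eq:sakai} they are dominated by $\psi$. The map
\[
T_n(x)=t_nxt_n+\omega_n(x)(1-t_n^2)
\]
is normal, unital and completely positive. We have $\omega\circ T_n=\omega_n$ by the definition of $\omega_n$, and $\psi\circ T_n=\psi$ by \eqref{eq:sakai}. Now apply (S3).
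\end{proof}

\begin{proposition}\label{prop:main}
Let $\vp\in\F$ and let $h:D_\vp\to\mathbb R$ be affine. Put $F=S_\vp-h$ on $D_\vp$ and $F=\infty$ on $\St\setminus D_\vp$. If $F$ is lower semicontinuous and bounded below, then there is $\psi\in\F$ such that
\[
F-\inf F=S_\psi\quad\text{on all of }\St.
\]
\end{proposition}

\begin{proof}
Put $G=F-\inf F\ge0$. Since $h$ is affine, (S4) gives
\begin{equation}\label{eq:G}
\lambda G(\omega)+(1-\lambda)G(\rho)
=G(\mu)+\lambda S(\omega,\mu)+(1-\lambda)S(\rho,\mu)
\end{equation}
for $\omega,\rho\in\St$, $0<\lambda<1$ and $\mu=\lambda\omega+(1-\lambda)\rho$. Both sides are infinite unless $\omega,\rho\in D_\vp$.

\emph{Step 1: $G$ has a zero.} Take $\lambda=\frac12$. Pinsker's inequality gives
\[
G(\omega)+G(\rho)\ge\tfrac14\|\omega-\rho\|^2 .
\]
So a minimizing sequence for $G$ is Cauchy. Its limit $\psi\in\St$ satisfies $G(\psi)=0$ by lower semicontinuity.

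\emph{Step 2: $G\ge S(\,\cdot\,,\psi)$.} Taking $\rho=\psi$ in \eqref{eq:G} gives
\[
G(\omega)\ge S\bigl(\omega,\lambda\omega+(1-\lambda)\psi\bigr).
\]
Let $\lambda\to0$ and use (S2). In particular $S(\vp,\psi)\le G(\vp)<\infty$, so $\psi$ is faithful by (S1).

\emph{Step 3: equality for dominated states.} If $\omega$ is dominated by $\psi$, then $\psi=\lambda\omega+(1-\lambda)\rho$ for some $\rho\in\St$ and $0<\lambda<1$. Now $\mu=\psi$, and \eqref{eq:G} reads
\[
\lambda G(\omega)+(1-\lambda)G(\rho)=\lambda S(\omega,\psi)+(1-\lambda)S(\rho,\psi)<\infty .
\]
By Step 2, each term on the left is at least the corresponding term on the right. Hence $G(\omega)=S(\omega,\psi)$.

\emph{Step 4: equality for all states.} Given $\omega\in\St$, take $\omega_n$ from Lemma~\ref{lem:cut}. Lower semicontinuity of $G$ and Step 3 give
\[
G(\omega)\le\liminf_n G(\omega_n)=\liminf_n S(\omega_n,\psi)\le S(\omega,\psi).
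\]
Together with Step 2, this proves the proposition.
\end{proof}

\section{Proof of the theorem}

\subsection*{(a) The model space}
For an affine function $h:D_\vp\to\mathbb R$, write $\omega(h)$ for its value at $\omega$, and put
\[
N_\vp(h)=\sup_{\omega\in D_\vp}\frac{|\omega(h)|}{1+S_\vp(\omega)} .
\]
The affine functions with $N_\vp(h)<\infty$ form a Banach space $A_\vp$, since they form a closed subspace of a weighted $\ell^\infty$ space. Each $a\in\M_s$ defines an element $\omega\mapsto\omega(a)$ of $A_\vp$. This embeds $\M_s$ in $A_\vp$, because $D_\vp$ is dense in $\St$ by Lemma~\ref{lem:cut} and (S1).

Let $a\in\M_s$. Directly from \eqref{eq:c},
\[
N_\vp(a)\le\tfrac12\ \Longrightarrow\ c_\vp(\pm a)\le\tfrac12,
\qquad\qquad
c_\vp(\pm a)\le2\ \Longrightarrow\ N_\vp(a)\le2,
\]
where $\pm$ means that both signs are required. Since $e^{1/2}<2$ and $\log4<2$, we also have
\[
c_\vp(\pm a)\le\tfrac12\ \Longrightarrow\ \Phi_\vp(a)\le1\ \Longrightarrow\ c_\vp(\pm a)\le2 .
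\]
If $\vp(a)=0$, the last line holds for $\Phi_{\vp,0}$ too, because $c_\vp(\pm a)\ge\pm\vp(a)=0$. By homogeneity, both $\|\cdot\|_\vp$ and $\|\cdot\|_{\vp,0}$ lie between $\frac12N_\vp$ and $2N_\vp$ on their domains.

So both are norms, and we may identify
\[
B_\vp=\text{the closure of $\M_s$ in $A_\vp$}.
\]
Evaluation at any $\omega\in D_\vp$ is continuous on this space. The bounded projection
\[
P_\vp h=h-\vp(h)1
\]
maps $\M_s$ onto $\M_s\cap\ker\vp$. Hence the closure $B_{\vp,0}$ of the latter space is $\{h\in B_\vp:\vp(h)=0\}$.

\subsection*{(b) Perturbation}
Let $h\in B_\vp$, and define $F$ as in Proposition~\ref{prop:main}. For $0<\ve<1$ choose $a_\ve\in\M_s$ with $N_\vp(h-a_\ve)\le\ve$, and put
\[
F_\ve(\omega)=(1-\ve)S_\vp(\omega)-\omega(a_\ve)-\ve\qquad(\omega\in\St).
\]
Each $F_\ve$ is lower semicontinuous and bounded below. Off $D_\vp$ we have $F_\ve=F=\infty$, and on $D_\vp$ we have
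\begin{equation}\label{eq:sandwich}
F_\ve\le F\le F_\ve+2\ve(1+S_\vp).
\end{equation}
Hence $F=\sup_\ve F_\ve$ is lower semicontinuous and bounded below. Since $\inf F=-c_\vp(h)$, Proposition~\ref{prop:main} gives $\psi\in\F$ with $S_\psi=F+c_\vp(h)$ on $\St$. This proves $D_\psi=D_\vp$ and \eqref{eq:identity}. As $S_\psi$ vanishes exactly at $\psi$, this state is the unique maximizer in \eqref{eq:c}.

Taking $\ve=\frac12$ in \eqref{eq:sandwich} gives a constant $K$ with
\[
\tfrac12S_\vp-K\le S_\psi\le\tfrac32S_\vp+K .
\]
So each of the weights $1+S_\vp$ and $1+S_\psi$ is bounded by a multiple of the other. Thus $A_\psi=A_\vp$ with equivalent norms, and the closures $B_\psi$ and $B_\vp$ of $\M_s$ coincide.

Finally, for $k\in B_\vp$, \eqref{eq:identity} gives $k-S_\psi=(h+k)-S_\vp-c_\vp(h)$ on $D_\vp$. Comparing maximizers and maxima gives the two chain rules.

\subsection*{(c) The atlas}
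For $\vp,\psi\in\F$, write $\psi\sim\vp$ if
\[
D_\psi=D_\vp,\qquad B_\psi=B_\vp\text{ with equivalent norms},\qquad S_\vp-S_\psi\in B_\vp,
\]
where $S_\vp-S_\psi$ is regarded as a function on $D_\vp$. This is an equivalence relation, since $B_\vp$ is a vector space.

If $h\in B_{\vp,0}$ and $\psi=[\vp^h]$, then (b) gives $\psi\sim\vp$ and $h=P_\vp(S_\vp-S_\psi)$. Conversely, let $\psi\sim\vp$ and define $h\in B_{\vp,0}$ by this formula. Then $h-S_\vp$ differs from $-S_\psi$ by a constant, so $[\vp^h]=\psi$. Therefore $h\mapsto[\vp^h]$ is injective on $B_{\vp,0}$, its image $\F_\vp$ is the equivalence class of $\vp$, and
\[
e_\vp(\psi)=P_\vp(S_\vp-S_\psi).
\]

Let $\rho\sim\vp$. Apply $P_\rho$ to $S_\rho-S_\psi=(S_\rho-S_\vp)+(S_\vp-S_\psi)$ and use $P_\rho P_\vp=P_\rho$. This shows that $\tau=e_\rho\circ e_\vp^{-1}$ is given by
\begin{equation}\label{eq:transition}
\tau(h)=e_\rho(\vp)+P_\rho h\qquad(h\in B_{\vp,0}).
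\end{equation}
The linear map $P_\rho:B_{\vp,0}\to B_{\rho,0}$ is bounded, with bounded inverse $P_\vp$. So $\tau$ is an affine homeomorphism, and in particular a $C^\infty$-diffeomorphism.

The sets $U_\vp$ cover $\F$, because $e_\vp(\vp)=0$. If $U_\vp\cap U_\rho\ne\emptyset$, then $\rho\sim\vp$, the set
\[
e_\vp(U_\vp\cap U_\rho)=V_\vp\cap\tau^{-1}(V_\rho)
\]
is open, and the transition map is the restriction of $\tau$. These are the axioms of a $C^\infty$-atlas.

Each class $\F_\vp=\bigcup_{\rho\sim\vp}U_\rho$ is open in the manifold topology. By \eqref{eq:transition}, the bijection $e_\vp:\F_\vp\to B_{\vp,0}$ is compatible with every chart of the atlas. It is therefore a diffeomorphism, and $\F_\vp$ is connected. Since the classes partition $\F$, they are its components.

\subsection*{(d) The connections}
Identify the tangent space at each point $\rho$ with $B_{\rho,0}$ by means of $e_\rho$. Pull back the trivial connection of $B_{\vp,0}$ by the global chart $e_\vp$. The result is globally flat. It does not depend on the choice of $\vp$ in the component, because the maps \eqref{eq:transition} are affine. Its parallel transport from $\vp$ to $\rho$ is the derivative of $\tau$, namely $h\mapsto P_\rho h=h-\rho(h)1$.

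For $\rho\in\F_\vp$ we have $B_\vp=B_{\rho,0}\oplus\mathbb R1$. Restriction therefore identifies $\{v\in B_\vp^*:v(1)=0\}$ with the cotangent space $B_{\rho,0}^*$. Every such $v$ satisfies $v(P_\rho h)=v(h)$, so the dual parallel transport is $v\mapsto v$. This completes the proof. \qed

\subsection*{Remark}
The description of $c_\vp(h)$ and $[\vp^h]$ in \cite{J06} as limits along bounded perturbations is now a corollary. Let $\psi=[\vp^h]$, and let $k\in B_\vp$ satisfy $r=N_\psi(k)\le1$. Then $-r\le\psi(k)\le c_\psi(k)\le r$. By \eqref{eq:identity},
\[
S(\psi,[\psi^k])=c_\psi(k)-\psi(k)\le2r.
\]
The chain rules and Pinsker's inequality give
\[
|c_\vp(h+k)-c_\vp(h)|\le r,\qquad \bigl\|[\vp^{h+k}]-[\vp^h]\bigr\|\le2\sqrt r .
\]
Since $N_\psi$ is equivalent to $\|\cdot\|_\vp$, both $c_\vp$ and $h\mapsto[\vp^h]$ are norm continuous on $B_\vp$.

\end{document}
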